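# Nonlinear Dephasing and the Limit of Stochastic Coherence in a Closed Endemic Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how coherent the quasicycles of the stochastic SIRS model can be, starting from the master equation and without linearising. The frequency of an epidemic cycle depends on its amplitude, so demographic noise dephases the cycle even when the fluctuations are small. We prove that at weak damping the autocorrelation takes the Dykman–Krivoglaz form, with an error bound that is uniform in the rates. At fixed reproduction number, the linear noise approximation gives the correct quality factor if and only if $\Omega\alpha^{5/2}\to\infty$, where $\Omega$ is the population size and $\alpha$ the rate of loss of immunity. This is much stronger than the condition for small fluctuations, $\Omega\alpha^2\to\infty$. Over persistent, oscillatory endemic states, the largest quality factor is asymptotic to a constant times $\Omega^{1/5}$. It is reached at reproduction number 4, with $\alpha$ of order $\Omega^{-2/5}$. The population size of greatest coherence agrees with the eigenvalue prediction on one side of a threshold, and exceeds it by an unbounded factor on the other.

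## I. Introduction

Bartlett [1] explained the recurrence of measles by the action of demographic noise on a damped epidemic oscillation. Such quasicycles are now usually studied with the linear noise approximation (LNA), which gives their power spectrum in closed form [2–4]. Within it, the quality of the oscillation is closely constrained by the deterministic dynamics [5].

Ghose and Adhikari [6] applied the LNA to the closed SIRS model. They measured coherence by the ratio $|\mathrm{Im}\,\lambda/\mathrm{Re}\,\lambda|$ for the Jacobian eigenvalues $\lambda$. They found it to be greatest at the population size $(\alpha+2\gamma)/\beta$, where $\alpha$, $\beta$ and $\gamma$ are the rates of loss of immunity, infection and recovery. This is stochastic coherence, predicted from deterministic data alone. The eigenvalue ratio diverges as $\alpha\to0$, which raises the question of how much coherence a finite population can sustain.

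Long-lasting immunity has been treated by multiple-scale methods [7,8]. Baxendale and Greenwood [9] showed that weakly damped linear fluctuations are close to a rotation modulated by an Ornstein–Uhlenbeck process. Dai Pra and Marini [10] let the rates of a related model diverge slowly with the population, and obtained a noisy harmonic oscillator. Leading corrections to the LNA spectrum are also known [11]. These results concern a linear oscillator or small corrections to it. For a thermally driven anharmonic oscillator, however, Dykman and Krivoglaz [12] showed that amplitude fluctuations can dominate the linewidth, and they found the line shape (see [13] for a review).

In this work we prove that their line shape governs the SIRS master equation, and use it to find the greatest attainable coherence. The line shape and the dephasing mechanism are theirs. To our knowledge, the limit theorem for the epidemic and the laws that follow from it are new. The proofs use the perturbed test function method [14].

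Section II puts the deterministic flow in normal form. Section III controls the jump process, and Section IV derives its autocorrelation. Section V obtains the quality factor, and Section VI maximises it.

## II. SIRS nonlinear deterministic analysis

We measure time in infectious periods, so that $\gamma=1$. The rate equations are
$$\dot S=\alpha(\Omega-S-I)-\beta SI,\qquad \dot I=\beta SI-I .$$
For $R_0=\beta\Omega>1$ the endemic point is
$$S^*=\frac{\Omega}{R_0},\qquad I^*=\frac{\alpha\Omega(R_0-1)}{(1+\alpha)R_0}.$$
Its eigenvalues are $\lambda=-\Gamma\pm i\sqrt{\omega_0^2-\Gamma^2}$, where
$$\omega_0^2=\alpha(R_0-1),\qquad 2\Gamma=\frac{\alpha(\alpha+R_0)}{1+\alpha}.$$
Three combinations of these quantities will be used:
$$g=\frac{2\Gamma}{\omega_0},\qquad \sigma^2=\frac1{2\Gamma I^*},\qquad \kappa=\frac{\sigma^2}{3g}.\tag{1}$$
At weak damping, $1/g$ is the LNA quality factor and $\sigma$ is the relative size of the fluctuations of $I$. The parameter $\kappa$ compares the nonlinear spread of frequencies with the damping.

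The criterion of [6] for detectable quasicycles, $|\mathrm{Im}\,\lambda/\mathrm{Re}\,\lambda|\ge1$, is $g\le\sqrt2$. We assume it throughout. With $p=\omega_0/(1+\alpha)$ we have $g=p+\alpha/\omega_0$. The product of these two terms is $\alpha/(1+\alpha)$, which is therefore at most $g^2/4$. It follows that
$$\alpha\le1,\quad p\le g,\quad \omega_0\le2g,\quad \alpha\le2g^2,\quad \alpha/p\le 2g.\tag{2}$$

In the variables
$$X=\frac{p\,(S-S^*)}{\sigma I^*},\qquad Y=\frac{I-I^*}{\sigma I^*},\qquad \zeta=X+iY,\qquad \tau=\omega_0t,$$
the deterministic vector field is exactly
$$\Theta+\sigma N-(g+p\sigma Y)X\partial_X,\qquad \Theta=X\partial_Y-Y\partial_X,\quad N=XY\partial_Y.\tag{3}$$
The part $\Theta+\sigma N$ is the conservative Toda oscillator, familiar from the weakly damped limit of epidemic models [15].

Fix a smooth function $\phi$ with $y^2/2\le\phi(y)\le2y^2$, equal to $2[y-\ln(1+y)]$ for $|y|\le1/2$ and to $y^2$ for $|y|\ge1$. The energy
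$$H=X^2+\sigma^{-2}\phi(\sigma Y)$$
then satisfies
$$(\Theta+\sigma N)H=0\qquad\text{for }|\sigma Y|\le 1/2.\tag{4}$$

To find how the frequency depends on the amplitude, note that $\Theta\zeta=i\zeta$ and $N\zeta=-N\bar\zeta=(\zeta^2-\bar\zeta^2)/4$. Put $z=\zeta+\sigma P_2+\sigma^2P_3$, where
$$P_2=\frac{i\zeta^2}4+\frac{i\bar\zeta^2}{12},\qquad P_3=-\frac{\zeta^3}{16}-\frac{\zeta\bar\zeta^2}{16}+\frac{\bar\zeta^3}{96}.$$
Substitution gives
$$(\Theta-i)P_2=-N\zeta,\qquad NP_2=\frac{i\zeta^3}8-\frac{i\zeta^2\bar\zeta}{24}-\frac{i\zeta\bar\zeta^2}8+\frac{i\bar\zeta^3}{24},$$
and $(\Theta-i)P_3+NP_2=-i\zeta^2\bar\zeta/24$. Hence
$$(\Theta+\sigma N)z=i\Big(1-\frac{\sigma^2|z|^2}{24}\Big)z+\sigma^3P_4,\tag{5}$$
where $P_4$ is a polynomial whose coefficients are bounded for $\sigma\le1$.

## III. SIRS nonlinear stochastic analysis

The stochastic model has infection, recovery and loss of immunity at the rates $\beta SI$, $I$ and $\alpha(\Omega-S-I)$. We start it at the integer point nearest to $(S^*,I^*)$ and record it for a time $T$ with $\Omega\le T\le\Omega^2$. All estimates are uniform in $T$.

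We call the parameters *admissible* if $\Omega\ge3$, $R_0>1$ and
$$g\le\sqrt2,\qquad \sigma^2\ln\Omega\le c_0,\tag{6}$$
where $c_0$ is a small absolute constant fixed below. The second condition keeps the disease alive throughout the record. It places $\Omega$ a logarithmic factor above the usual scale $\sigma\sim1$ of the critical community size [16].

Let $d=1/(\sigma I^*)=g\omega_0\sigma\le4\sigma$. In the scaled variables the transitions are as follows.

| Event | Jump of $(X,Y)$ | Rate in time $\tau$ |
|---|---|---|
| Infection | $(-pd,\ d)$ | $gd^{-2}(1+\omega_0\sigma X)(1+\sigma Y)$ |
| Recovery | $(0,\ -d)$ | $gd^{-2}(1+\sigma Y)$ |
| Loss of immunity | $(pd,\ 0)$ | $gd^{-2}(1-\alpha\sigma X/p-\alpha\sigma Y)$ |

The scaled length of the record is $\mathcal T=\omega_0T$. From (1) and (2),
$$\sigma^{-2}\le g\mathcal T\le4\Omega^2,\qquad 1/g\le3\Omega,\qquad |\zeta|\le C\Omega.\tag{7}$$
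Here and below $C$ and $c$ are positive constants that do not depend on the parameters.

Call a family of functions *regular* if the functions and their derivatives up to fifth order are bounded by $C(1+|\zeta|)^m$. Write $O(\delta)$ for a function bounded by $C\delta(1+|\zeta|)^m$. Only finitely many such bounds occur, so one absolute exponent $m$ serves for all of them. Note that $z-\zeta$ and $H-|\zeta|^2$ are each $\sigma$ times a regular family.

Let $L$ be the exact generator of the jump process. Its drift is (3). For regular $F$, Taylor's formula and (2) give
$$LF=\big[\Theta+\sigma N-gX\partial_X+g(\partial_Y^2-p\,\partial_X\partial_Y+p^2\partial_X^2)\big]F+O(g\sigma).\tag{8}$$
In particular, with $\eta=g+\sigma$ and $D=\partial_Y^2-X\partial_X$,
$$LF=(\Theta+\sigma N+gD)F+O(g\eta).\tag{9}$$

**Confinement.** We first show that these errors are small in expectation over the whole record. Let $V=H+gXY/4$, so that $|\zeta|^2/4\le V\le3|\zeta|^2$. Let $U=\{\sigma|\zeta|\le r_0\}$, where $r_0\le1/4$ is a small absolute constant.

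By (3) and (4), the drift of $V$ in $U$ is at most
$$-\frac g4(7X^2+Y^2+gXY)+Cgr_0|\zeta|^2\le-\frac g{10}|\zeta|^2 .$$
The Hessian of $V$ is bounded and the rates in $U$ are at most $Cg/d^2$. Hence $LV\le-g|\zeta|^2/10+Cg$ in $U$. A jump from $U$ changes $V$ by at most $Cd(1+|\zeta|)$, which is bounded because $d\le4\sigma$.

Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain in $U$, for a small absolute constant $u>0$,
$$Le^{uV}\le g\,e^{uV}\Big[Cu-\frac u{10}|\zeta|^2+Cu^2(1+|\zeta|^2)\Big]\le Cg-g\,e^{uV}.$$
Let $\tau_*$ be the time of first exit from $U$. Dynkin's formula for $e^{uV}$ and for $e^{g\tau}e^{uV}$, both stopped at $\tau_*$, gives
$$\mathbb P(\tau_*\le\mathcal T)\le C(1+g\mathcal T)e^{-c/\sigma^2}\le C\Omega^{2-c/c_0},\qquad \mathbb E\big[e^{uV(\tau)};\,\tau<\tau_*\big]\le C.$$
Since $|\zeta|\le C\Omega$, we can fix $c_0$ so small that, for all $\tau\le\mathcal T$,
$$\mathbb E(1+|\zeta(\tau)|)^{2m}\le C,\qquad \mathbb E\big[(1+|\zeta(\tau)|)^{2m};\,\tau_*\le\tau\big]\le C\Omega^{-2}\le Cg^2.\tag{10}$$

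**Equal-time averages.** Write $\langle F\rangle=\mathcal T^{-1}\int_0^{\mathcal T}\mathbb EF(\zeta(\tau))\,d\tau$. For regular $F$, Dynkin's formula with (7) and (10) gives
$$\langle LF\rangle=O(1/\mathcal T)=O(g\sigma^2).\tag{11}$$
If $\Theta F=ijF$ for an integer $j\neq0$, then $LF=ijF+O(\eta)$. Therefore
$$\langle F\rangle=O(\eta).\tag{12}$$

To treat radial functions, split $D=D_0+D_++D_-$. With $\partial=\partial_\zeta$,
$$D_0=2\partial\bar\partial-\tfrac12(\zeta\partial+\bar\zeta\bar\partial),\qquad D_+=-\bar\partial^2-\tfrac12\zeta\bar\partial,\qquad D_-=-\partial^2-\tfrac12\bar\zeta\partial .$$
The operators $D_\pm$ change $j$ by $\pm2$. Thus $J=\frac i2(D_+-D_-)$ satisfies
$$(\Theta-ij)JF=-(D_++D_-)F\qquad\text{whenever }\Theta F=ijF.\tag{13}$$

Let $n=|\zeta|^2$ and $F=F_0(n)$, where $F_0(n)=\int_0^ne^{-bx}dx$, with $\mathrm{Re}\,b\ge0$ and $b$ in a bounded set. By (9) and (13),
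$$L[F_0(H)+gJF]=(\Theta+\sigma N)F_0(H)+gD_0F+O(g\eta).$$
The first term on the right vanishes in $U$, so by (10) its average is $O(g^2)$. Equation (11) now gives $\langle D_0F\rangle=O(\eta)$.

Since $D_0F=[2-(1+2b)n]e^{-bn}$, the transform $\Lambda(b)=\langle e^{-bn}\rangle$ obeys
$$\frac{d}{db}\big[(1+2b)\Lambda\big]=O(\eta),\qquad \Lambda(0)=1.$$
Integrating along the segment from $0$ to $b$ gives $\Lambda=(1+2b)^{-1}+O(\eta)$. The same equation then gives
$$\langle ne^{-bn}\rangle=-\Lambda'(b)=\frac2{(1+2b)^2}+O(\eta).\tag{14}$$
In particular $\langle Y^2\rangle=1+O(\eta)$. The LNA variance is thus correct at weak damping, whatever the value of $\kappa$.

## IV. Noise-induced oscillations: Nonlinear quasicycles

The power spectral density of the record is the expected periodogram
$$P(\omega)=\frac1{2\pi T}\,\mathbb E\Big|\int_0^T(I(t)-I^*)e^{-i\omega t}dt\Big|^2 .$$
Let $M$ be the probability measure on $[0,\infty)$ with density proportional to $P$. The normalised autocorrelation is $c(t)=\int\cos(\omega t)\,M(d\omega)$. For $0\le t\le T$ it is proportional to
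$$\frac1{\mathcal T}\int_0^{\mathcal T-\tau}\mathbb E[Y(r)Y(r+\tau)]\,dr,\qquad\tau=\omega_0t.\tag{15}$$
We compare it with the function of Dykman and Krivoglaz [12],
$$\Phi_\kappa(s)=\frac{e^{s}}{\big[\cosh as+\frac12(a+a^{-1})\sinh as\big]^2},\qquad a^2=1+i\kappa,\quad s\ge0,\tag{16}$$
extended by $\Phi_\kappa(-s)=\overline{\Phi_\kappa(s)}$. The LNA corresponds to $\Phi_0(s)=e^{-|s|}$.

**Result 1.** *For every $K>0$ there is a constant $C_K$ such that, for all admissible parameters,*
$$\big|c(t)-\mathrm{Re}\,[e^{i\omega_0t}\Phi_\kappa(\Gamma t)]\big|\le C_K(g+\sigma)\qquad\text{for }|t|\le\frac K{\Gamma(1+\kappa)}.$$
*The same bound holds for the susceptibles.*

*Proof.* Constants may now depend on $K$. We may assume that $t\ge0$ and that $\eta$ is small, since $|c|\le1$ and, as shown below, $|\Phi_\kappa|\le1$. The time range implies $\tau\le6K/(g+\sigma^2)$, and hence $\tau/\mathcal T\le6K\sigma^2$.

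For a regular family $f$ with $\Theta f=if$, define
$$\tilde f=f\circ z+gJf=f+O(\eta).$$
By (5) and the chain rule,
$$(\Theta+\sigma N-i)(f\circ z)=-\frac{i\sigma^2}{24}nf+O(\sigma^3).$$
Also $gD(f\circ z)=gDf+O(g\sigma)$. By (13), the term $gJf$ removes $g(D_++D_-)f$. Since $\sigma^3+g\eta\le\eta(g+\sigma^2)$, we obtain from (9)
$$(L-i)\tilde f=\Big(gD_0-\frac{i\sigma^2}{24}n\Big)f+O\big(\eta(g+\sigma^2)\big).\tag{17}$$

We now solve $\partial_\tau f_\tau=(gD_0-i\sigma^2n/24)f_\tau$ with $f_0=\zeta$. Put $f_\tau=\zeta G(s,n)$, where $s=g\tau/2=\Gamma t$. The equation becomes
$$\partial_sG=4n\,\partial_n^2G+(8-2n)\,\partial_nG-G-\frac{i\kappa}4nG.\tag{18}$$
It is solved by $G=A(s)e^{-B(s)n}$, with
$$A'=-(1+8B)A,\qquad B'=\frac{i\kappa}4-2B-4B^2,\qquad A(0)=1,\quad B(0)=0.\tag{19}$$

The inequality $(\mathrm{Re}\,B)'\ge-(2+4\,\mathrm{Re}\,B)\,\mathrm{Re}\,B$ keeps $\mathrm{Re}\,B\ge0$. It follows that $(|B|^2)'\le\kappa|B|/2$, so $|B|\le\kappa s/4$, and that $|A|\le e^{-s}$. On the stated time range, therefore, both $f_\tau$ and $\partial_\tau f_\tau/(g+\sigma^2)$ are regular.

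The substitution $1+4B=\psi'/\psi$ turns (19) into $\psi''=a^2\psi$. Thus $\psi=\cosh as+a^{-1}\sinh as$ and $A=e^s/\psi^2$, which gives
$$\frac{A}{(1+2B)^2}=\Phi_\kappa(s).\tag{20}$$

For $0\le v\le\tau$ let $\Psi_v=e^{i(\tau-v)}\tilde f_{\tau-v}$. By (17),
$$(\partial_v+L)\Psi_v=O\big(\eta(g+\sigma^2)\big).$$
Apply Dynkin's formula to $\Psi_v(\zeta(r+v))$, conditionally on the state at time $r$, then multiply by $Y(r)$ and take expectations. The Cauchy–Schwarz inequality and (10) bound the accumulated error by $C\tau\eta(g+\sigma^2)=O(\eta)$. Hence
$$\mathbb E[Y(r)\zeta(r+\tau)]=e^{i\tau}\,\mathbb E[Y(r)f_\tau(\zeta(r))]+O(\eta).$$

Average this over $r$ as in (15). Extending the range of $r$ on the right to $[0,\mathcal T]$ costs $O(\sigma^2)$. Writing $Y=(\zeta-\bar\zeta)/2i$ and using (12), (14) and (20), we find
$$\langle Yf_\tau\rangle=\frac i2A\langle ne^{-Bn}\rangle+O(\eta)=i\Phi_\kappa(s)+O(\eta).$$
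Taking imaginary parts and dividing by $\langle Y^2\rangle=1+O(\eta)$ proves the result. For the susceptibles, multiply by $X(r)$ instead and take real parts. ∎

## V. Quality of noise-induced oscillations: Line broadening

The limiting line is asymmetric, so we measure its width by the power that it contains. Define
$$Q=\sup\Big\{\frac{\omega_1+\omega_2}{2(\omega_2-\omega_1)}:\ 0\le\omega_1<\omega_2,\ M([\omega_1,\omega_2])\ge\tfrac12\Big\}.$$
Exactly half of the area of a Lorentzian lies within its full width at half maximum. For a narrow Lorentzian line, $Q$ is therefore the quality factor used in [6].

**The limiting line.** Let $\mathbf w(s)$ consist of four independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-|s-s'|}$. The generator of $|\mathbf w|^2$ is the differential part of (18), and $\mathbb Ee^{-B|\mathbf w|^2}=(1+2B)^{-2}$. The Feynman–Kac formula and (20) then give
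$$\Phi_\kappa(s)=e^{-|s|}\,\mathbb E\exp\Big(-\frac{i\kappa}4\int_0^s|\mathbf w(s')|^2ds'\Big).\tag{21}$$

By stationarity, the expectation in (21) is a positive definite function of $s$. It is thus the characteristic function of a probability measure $\nu_\kappa$. Expanding at $s=0$, with $\mathbb E|\mathbf w|^2=4$ and $\mathbb E|\mathbf w|^4=24$, shows that $\nu_\kappa$ has mean $-\kappa$ and variance $\kappa^2/2$.

Consequently $\Phi_\kappa$ is the characteristic function of a positive density $\rho_\kappa$, the convolution of $\nu_\kappa$ with the Lorentzian $1/[\pi(1+\xi^2)]$. Let $2W(\kappa)$ be the length of the shortest interval to which $\rho_\kappa$ gives mass $1/2$. We need four properties of $W$.

*(i) $W(0)=1$, and $W(\kappa)>1$ for $\kappa>0$.* A Lorentzian gives mass at most $1/2$ to an interval of length 2, with equality only if the two have the same centre. For $\kappa>0$ the measure $\nu_\kappa$ is not a point mass, so the inequality is strict for $\rho_\kappa$.

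*(ii) $W$ is continuous, and $W(\kappa)\sim w\kappa/4$ as $\kappa\to\infty$.* Here $w\approx1.48$ is the length of the shortest interval of mass $1/2$ for the density $xe^{-x}$ on $x>0$.

In the variable $v=(1+\kappa)s$, the equations (19) depend continuously on $1/(1+\kappa)\in[0,1]$. So $\Phi_\kappa(v/(1+\kappa))$ is continuous for $\kappa\in[0,\infty]$. At $\kappa=\infty$ it equals $(1+iv/2)^{-2}$, the characteristic function of $-x/2$ under the density $xe^{-x}$.

Each of these laws has a bounded density that is positive on the interior of an interval and zero outside it. The largest mass in an interval of given length is therefore continuous and strictly increasing in that length. Weak convergence to such a law is uniform for distribution functions, so it implies convergence of the shortest half-mass length. This proves (ii).

*(iii) $W(\kappa)\ge\kappa/4$.* Let $\mu_j$ be the eigenvalues of the kernel $e^{-|s'-s''|}$ on $[0,s]$. The Gaussian expectation in (21) equals $\prod_j(1+i\kappa\mu_j/2)^{-2}$. The mean of $|s'-s''|$ on $[0,s]^2$ is $s/3$, so Jensen's inequality gives $\sum_j\mu_j^2\ge s^2e^{-2s/3}$. Hence, for $s\ge0$,
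$$|\Phi_\kappa(s)|\le\frac{e^{-s}}{1+\kappa^2\sum_j\mu_j^2/4}\le\frac1{1+\kappa^2s^2/4}.$$
Parseval's identity gives $\int\rho_\kappa^2\le1/(2\kappa)$. The Cauchy–Schwarz inequality on a shortest half-mass interval then gives $1/4\le W/\kappa$.

*(iv) $W(2^{-1/2})\le1.12$.* Take the interval of half-length $\ell=1.12$ centred at $-\kappa$. Its mass is $\frac12-\frac1\pi\mathbb E\arctan x$, where $x=[1-\ell^2+(\xi+\kappa)^2]/(2\ell)$ and $\xi$ has law $\nu_\kappa$. Since $x>-0.114$, we have $\arctan x\le x+0.0005$. At $\kappa^2=1/2$ we have $\mathbb Ex<-0.0019$, so the mass exceeds $1/2$.

**Result 2.** *Take any sequence of admissible parameters with $\Omega\to\infty$. If $g\to0$, then*
$$Q\sim\frac1{g\,W(\kappa)}.\tag{22}$$
*If $g$ stays bounded away from zero, then $Q$ stays bounded.*

*Proof.* By (6), $\sigma\to0$. Suppose first that $g\to0$, and pass to a subsequence on which $\kappa$ converges in $[0,\infty]$. Put $h=\Gamma(1+\kappa)$ and $\omega_*=\omega_0/h=(g/2+\sigma^2/6)^{-1}$, so that $\omega_*\to\infty$. Let $M'$ be the law of $\xi=(\omega-\omega_0)/h$ under $M$. It is supported on $\xi\ge-\omega_*$.

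For a continuous function $k$ of compact support, let $\hat k(\xi)=\int k(v)e^{i\xi v}dv$. Then
$$2\int k(v)e^{-i\omega_*v}c(v/h)\,dv=\int\big[\hat k(\xi)+\hat k(-2\omega_*-\xi)\big]M'(d\xi).$$
The second term on the right tends to zero by the Riemann–Lebesgue lemma. By Result 1 and the same lemma, the left side tends to $\int k(v)\lim\Phi_\kappa(v/(1+\kappa))\,dv$.

The functions $\hat k$ are dense among continuous functions vanishing at infinity. Hence $M'$ converges weakly to the corresponding probability law in (ii). The shortest half-power band therefore has width asymptotic to $2\Gamma W(\kappa)$. Every half-power band meets an interval $|\omega-\omega_0|\le Ch$, so its centre differs from $\omega_0$ by at most $Ch$ plus its width. This proves (22).

Now suppose that $g$ is bounded away from zero, and pass to a subsequence on which $g$ and $p$ converge. Applying (8) and (11) to $Y^2$, $X^2$ and $XY$ gives, up to $O(\sigma)$,
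$$\langle XY\rangle=-g,\qquad\langle X^2\rangle=1+p^2,\qquad\langle Y^2\rangle=1+p^2+g^2-gp\ge1.$$
Also $LX=-gX-Y+O(\sigma)$ and $LY=X+O(\sigma)$. By Dynkin's formula, (15) converges for each $\tau$ to a solution of $y''+gy'+y=0$ with $y(0)\ge1$.

This limit is continuous and decays exponentially. By Lévy's continuity theorem, the law of $\omega/\omega_0$ converges weakly to a probability law with bounded density. In these units the half-power bands have widths bounded below and meet a fixed bounded interval, so $Q$ is bounded. ∎

By (i) and (ii), the LNA value $1/g$ is asymptotically correct if and only if $\kappa\to0$. In the opposite limit $\kappa\to\infty$ we have $Q\sim12/(w\sigma^2)$, so the coherence is set by the size of the fluctuations alone.

## VI. Stochastic coherence: The fifth-root law

The definitions (1) give the exact identity
$$\kappa g^5=\frac{R_0(R_0+\alpha)^3}{3\Omega(1+\alpha)^2(R_0-1)^3}.$$
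When $g\to0$ we have $\alpha\to0$ by (2). Uniformly in $R_0>1$,
$$g\sim R_0\sqrt{\frac\alpha{R_0-1}},\qquad\sigma^2\sim\frac1{\Omega\alpha^2(R_0-1)},\qquad\kappa\sim\frac1{3\Omega\alpha^{5/2}R_0\sqrt{R_0-1}}.\tag{23}$$
At fixed $R_0$, small fluctuations thus require only $\Omega\alpha^2\to\infty$. The LNA quality factor is correct exactly when $\Omega\alpha^{5/2}\to\infty$.

Eliminating $g$ from (22), we obtain
$$Q\sim\frac{\kappa^{1/5}}{W(\kappa)}\left[\frac{3\Omega(R_0-1)^3}{R_0^4}\right]^{1/5}.\tag{24}$$
By (i)–(iii), the first factor is continuous and tends to zero as $\kappa\to0$ and as $\kappa\to\infty$. Let $q_*$ be its maximum and $\kappa_*$ a maximiser. From $W\ge\max(1,\kappa/4)$ and (iv),
$$0.833<q_*=\max_{\kappa>0}\frac{\kappa^{1/5}}{W(\kappa)}\le4^{1/5}.$$

**Result 3.** *Let $Q_{\max}(\Omega)$ be the supremum of $Q$ over all admissible rates. As $\Omega\to\infty$,*
$$Q_{\max}(\Omega)\sim q_*\Big(\frac{81\,\Omega}{256}\Big)^{1/5}.\tag{25}$$
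*The coefficient of $\Omega^{1/5}$ lies between $0.66$ and $1.05$. Any choice of rates with $Q/Q_{\max}\to1$ has $R_0\to4$, and has $\alpha\,\Omega^{2/5}$ bounded away from zero and infinity.*

*Proof.* Take $R_0=4$ and $\alpha=(12\sqrt3\,\kappa_*\Omega)^{-2/5}$. By (23), $\kappa\to\kappa_*$, and both $g$ and $\sigma^2$ are of order $\Omega^{-1/5}$. These rates are admissible for large $\Omega$, and by (24) they attain (25).

Conversely, a maximising sequence has $Q\to\infty$. Result 2 then forces $g\to0$, so (24) applies. The function $(R_0-1)^3/R_0^4$ has its unique maximum $27/256$ at $R_0=4$, which gives the upper bound.

Asymptotic equality requires both factors in (24) to approach their maxima. Hence $R_0\to4$ and $\kappa$ stays in a compact subset of $(0,\infty)$. The claim about $\alpha$ follows from (23). ∎

On the same admissible set, the LNA value $1/g\sim[\sigma^2\Omega(R_0-1)^3/R_0^4]^{1/4}$ reaches the order $(\Omega/\ln\Omega)^{1/4}$. The linear theory therefore gets the exponent wrong.

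We now return to the scan made in [6], in which the rates are fixed and the population size is varied. The eigenvalue ratio is then greatest at $\Omega=(2+\alpha)/\beta$.

**Result 4.** *Let $\alpha=\beta^\theta$ with $\theta>0$, and let $\beta\to0$. Let $Q_p$ be the supremum of $Q$ over admissible population sizes, and let $\Omega_p$ be any admissible size with $Q/Q_p\to1$.*

*(a) If $\theta<2/5$, then $\Omega_p\sim2/\beta$ and $Q_p\sim1/(2\sqrt\alpha)$, as the LNA predicts.*

*(b) If $\theta>2/5$, then $\Omega_p$ is of order $\alpha^{-1}\beta^{-3/5}$ and $Q_p\sim q_*(3/\beta)^{1/5}$. In particular, $\beta\Omega_p\to\infty$.*

*Proof.* Every admissible size exceeds $1/\beta$, so Result 2 applies. It shows that any sequence with $Q\to\infty$ has $g\to0$.

In case (a), equations (22) and (23) and the bound $W\ge1$ give
$$Q\le(1+o(1))\frac{\sqrt{R_0-1}}{R_0\sqrt\alpha}.$$
The right side is greatest only at $R_0=2$. There $\sigma^2$ is of order $\beta^{1-2\theta}$, so the parameters are admissible. Also $\kappa$ is of order $\beta^{1-5\theta/2}\to0$, so the bound is attained.

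In case (b), substitute $\Omega=R_0/\beta$ in (23) and (24):
$$Q\sim\frac{\kappa^{1/5}}{W(\kappa)}\Big(\frac3\beta\Big)^{1/5}\Big(1-\frac1{R_0}\Big)^{3/5},\qquad\kappa\sim\frac\beta{3\alpha^{5/2}R_0^2\sqrt{R_0-1}}.$$
This gives the upper bound on $Q_p$. To attain it, take $R_0\sim\alpha^{-1}(\beta/3\kappa_*)^{2/5}$, which tends to infinity. Then $\kappa\to\kappa_*$, both $g$ and $\sigma^2$ are of order $\beta^{1/5}$, and $\ln\Omega=O(\ln(1/\beta))$. These parameters are therefore admissible.

Asymptotic equality requires $R_0\to\infty$ with $\kappa$ in a compact subset of $(0,\infty)$. This fixes the order of $\Omega_p$. ∎

For $2/5<\theta<1/2$, the size $2/\beta$ selected by the eigenvalues is admissible and its relative fluctuations tend to zero. Yet its quality factor is asymptotic to $24\alpha^2/(w\beta)$, a vanishing fraction of $Q_p$.

## VII. Conclusion

We have derived the autocorrelation of weakly damped SIRS quasicycles from the master equation, with an error of order $g+\sigma$ over their coherence time. The quality factor is the linear one divided by a universal function $W(\kappa)$. The eigenvalue criterion of Ghose and Adhikari is recovered as the limit $\kappa\to0$.

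Outside that limit the Jacobian does not determine the coherence. Its entries depend only on $\alpha$ and $R_0$, whereas $\kappa$ also depends on $\Omega$. Slower loss of immunity reduces the damping but increases the spread of amplitudes, and hence of frequencies. The balance between these effects caps the quality factor at order $\Omega^{1/5}$, with the optimum at $R_0=4$.

The results are asymptotic, and the suprema are taken over the region (6). We have not treated strongly damped states, or populations within a logarithmic factor of the critical community size or below it. The quality factor is defined through half-power bands, and we do not prove convergence of the full width at half maximum of the unsmoothed spectrum. The constant $q_*$ is specified exactly by (16) and has been bounded, but not evaluated numerically.

## References

[1] M. S. Bartlett, J. R. Stat. Soc. A **120**, 48 (1957).

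[2] A. J. McKane and T. J. Newman, Phys. Rev. Lett. **94**, 218102 (2005).

[3] D. Alonso, A. J. McKane and M. Pascual, J. R. Soc. Interface **4**, 575 (2007).

[4] G. Rozhnova and A. Nunes, Phys. Rev. E **79**, 041922 (2009).

[5] S. Risau-Gusman and G. Abramson, Eur. Phys. J. B **60**, 515 (2007).

[6] S. Ghose and R. Adhikari, *Endogenous quasicycles and stochastic coherence in a closed endemic model*, arXiv:1007.3068 (2010).

[7] R. Kuske, L. F. Gordillo and P. Greenwood, J. Theor. Biol. **245**, 459 (2007).

[8] J. Chaffee and R. Kuske, Bull. Math. Biol. **73**, 2552 (2011).

[9] P. H. Baxendale and P. E. Greenwood, J. Math. Biol. **63**, 433 (2011).

[10] P. Dai Pra and E. Marini, *Noise-induced oscillations for the mean-field dissipative contact process*, arXiv:2403.03783 (2024).

[11] P. Thomas, C. Fleck, R. Grima and N. Popović, *System size expansion using Feynman rules and diagrams*, arXiv:1409.1439 (2014).

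[12] M. I. Dykman and M. A. Krivoglaz, Phys. Status Solidi B **48**, 497 (1971).

[13] A. Bachtold, J. Moser and M. I. Dykman, *Mesoscopic physics of nanomechanical systems*, Rev. Mod. Phys. **94**, 045005 (2022).

[14] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984).

[15] I. B. Schwartz and H. L. Smith, J. Math. Biol. **18**, 233 (1983).

[16] I. Nåsell, J. R. Stat. Soc. B **61**, 309 (1999).
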